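\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\def\p{\partial}
\def\tr{{\rm tr}\,}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large\bf Singularities of colliding plane waves\\ in higher-derivative gravity}

\vspace{1.5cm}

\textbf{Abstract}\vspace{3mm}

\begin{minipage}{13cm}
We study the collision of plane waves with arbitrary profiles and polarizations
in four-dimensional gravity coupled to massless scalars, when the action contains
local higher-derivative corrections. For any correction that is smooth near flat
space, we prove that a plane-symmetric spacetime in which two sandwich waves pass
through each other before focusing is null geodesically incomplete. No energy
condition, global hyperbolicity or well-posedness is assumed, and the Killing
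vectors may degenerate. For a large class of polynomial theories, which includes
a regularized form of every truncated effective action, we also construct the
solution near the wavefront. In these theories every collision produces a
singularity at which the curvature or the scalar gradient diverges. We close with
a comparison to the mechanism of singularity removal proposed in two-dimensional
gravity.
\end{minipage}
\end{center}
\end{titlepage}

A basic question about spacetime singularities is which of them are peculiar to
Einstein's equations and which would survive a change of the dynamics at short
distances. The classical singularity theorems do not decide this, because they
rest on convergence conditions that higher-derivative terms need not respect.
Colliding plane waves are a good place to ask the question. The incoming waves
are exact solutions in the presence of such terms \cite{exact}, so the same
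initial data can be posed in every theory.

In General Relativity (GR) the subject goes back to the focusing of light cones
by plane waves \cite{Penrose} and to the solutions of Khan and Penrose
\cite{KP} and Szekeres \cite{Szekeres} (see \cite{Griffiths} for a review).
Tipler proved incompleteness under the null convergence condition, for Killing
vectors that remain spacelike \cite{Tipler}. Some collisions form a horizon
instead of a spacelike singularity \cite{CX}, although such horizons are unstable
\cite{Yurtsever}. The role of the points where a wavefront focuses was analyzed
for exact solutions in \cite{MT,CH}. Less is known beyond GR. Horowitz and Myers
observed that a plane wave with a singular profile is a singular solution of any
higher-curvature theory \cite{HM}, but there the singularity is part of the data.
Collisions have been studied in Gauss-Bonnet gravity, for shock waves
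\cite{Rychkov} and numerically \cite{ST}. Penrose's theorem was recently extended
to spherical collapse in quasi-topological theories, under an energy condition
\cite{DiFilippo}.

Russo \cite{Russo} gave the general solution for waves of constant polarization
coupled to massless scalars, which is singular for generic data. He asked whether
the singularity depends on the ultraviolet completion of the theory. Leaving the
four-dimensional problem open, he proposed a two-dimensional correction that
prevents the transverse area from reaching zero. In this note we address the
question in four dimensions, for local corrections.

We consider the action
\be\label{action}
S=\frac1{2\kappa^2}\int d^4x\sqrt{-G}\,
\big(R-2\p_\mu\phi^I\p^\mu\phi^I+\Delta{\cal L}\big)\ ,\qquad I=1,...,N\ ,
\ee
with $N\ge0$. The scalar $\Delta{\cal L}$ is a smooth function of $\phi^I$, the
Riemann tensor and finitely many of their covariant derivatives. Its Taylor
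expansion about flat space with constant scalars contains only terms with four or
more derivatives. The collision is described by the ansatz
\be\label{ansatz}
ds^2=-2e^{2\sigma}dx^+dx^-+h_{ab}\,dy^ady^b\ ,\qquad u\equiv\sqrt{\det h}\ ,
\ee
where $\sigma$, $h_{ab}$ and $\phi^I$ depend on $x^\pm$. We call a solution
{\it plane symmetric} if the group of maps $y\to\pm y+c$ acts on it, preserving
the metric and the scalars. Outside the region covered by (\ref{ansatz}), the
Killing vectors $\xi_a=\p/\p y^a$ are allowed to vanish or become null.

For $x^-\le0$ only the first wave is present,
\be\label{wave}
\sigma=0\ ,\quad h=E^TE\ ,\quad \phi=\phi_0(x^+)\ ,\qquad
E''=-{\cal R}E\ ,\quad \tr{\cal R}=2\phi_0'\cdot\phi_0'\ .
\ee
Here ${\cal R}(x^+)$ is a smooth symmetric matrix and $\phi_0$ is smooth. For
$x^+\le0$ we have $E=1$ and $\phi_0$ constant. The second wave occupies
$x^+\le0$ and has the same form with $x^+\leftrightarrow x^-$. On (\ref{wave}) a
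term with $l$ derivatives has boost weight $l$, while a tensor of rank two has no
components of weight larger than two. This is why $\Delta{\cal L}$ does not
affect the incoming waves \cite{exact}.

The matrix $\Theta=E'E^{-1}$ is symmetric and obeys
$\tr\Theta'=-\tr\Theta^2-2\phi_0'\cdot\phi_0'$. A nontrivial wave therefore
focuses: $\det E$ has a first zero at some $x^+=L$. Put $\rho=L-x^+$. Let $\Pi$
be the orthogonal projector on the complement of the image of $E(L)$, and let $r$
be its rank. Since $E^TE'$ is symmetric, $E'(L)$ maps the kernel of $E(L)$
isomorphically onto the image of $\Pi$. Hence $E=\tilde E\,(1-\Pi+\rho\Pi)\,C$,
with $C$ constant, $\tilde E$ smooth and $\tilde E(L)=1$. It follows that
$\rho\Theta$ is smooth up to $\rho=0$, and
\be\label{focus}
\rho\,\Theta\to-\Pi\ ,\qquad \det E\sim{\rm const}\cdot\rho^{\,r}\ .
\ee
The generic, astigmatic case is $r=1$, and the anastigmatic case is $r=2$. We
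denote by $\gamma$ the generator $x^-=y^a=0$ of the front of the second wave.

Our first result holds for every action (\ref{action}). We call (\ref{wave}) a
{\it sandwich wave} if ${\cal R}$ and $\phi_0'$ vanish for $x^+\ge T$, and we
include in this term the condition $T<L$ that the focus lies behind the wave. Its
{\it rear edge} is the null geodesic $x^+=T$, $y^a=0$, prolonged to the future.

\medskip
\noindent{\bf (A)} {\it Let $M$ be a smooth plane-symmetric solution of
(\ref{action}) that contains the region $x^-\le0$, $x^+<L$ of a sandwich wave. If
$M$ is future null geodesically complete, then the curvature and $\nabla\phi$
vanish along the whole rear edge, so that nothing emerges behind the wave. If $M$
contains two oncoming sandwich waves whose rear edges cross, then $M$ is future
null geodesically incomplete.}
\medskip

At this level of generality the initial value problem need not be solvable, and
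(A) does not say what diverges. Our second result settles both points for
\be\label{Lk}
\Delta{\cal L}={\cal L}'
+\alpha_1\,{\cal E}_{\mu\nu}\Box^{k-2}{\cal E}^{\mu\nu}
+\alpha_2\,{\cal E}\,\Box^{k-2}{\cal E}
+\alpha_3\,\Box\phi^I\,\Box^{k-1}\phi^I\ ,
\ee
where $k\ge2$, ${\cal E}_{\mu\nu}=R_{\mu\nu}-2\p_\mu\phi^I\p_\nu\phi^I$ and
${\cal E}={\cal E}^\mu_\mu$. The constants $\alpha_1$, $\alpha_1+3\alpha_2$ and
$\alpha_3$ are nonzero. The term ${\cal L}'$ is an arbitrary finite sum of terms
with at least four and fewer than $2k$ derivatives. For $N=0$ this class contains
quadratic gravity and its super-renormalizable extensions \cite{Stelle}. It also
contains any truncated effective action, for instance with Riemann-cubed or
Riemann-quartic terms, once this is regularized in the manner of Figueras, Held
and Kov\'acs \cite{FHK}. The last three terms of (\ref{Lk}) do not change such an
action to the order of the truncation.

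\medskip
\noindent{\bf (B)} {\it In the theory (\ref{Lk}), take any two nontrivial waves,
not necessarily of sandwich type, with the second one beginning at $x^-=0$. There
is a unique smooth solution (\ref{ansatz}) with these data near the front
$x^-=0$, $x^+<L$. The curvature or $\nabla\phi$ is unbounded in parallelly
propagated frames near the focus, and for $r=1$ a scalar polynomial in them is
unbounded. The geodesic $\gamma$ cannot reach $x^+=L$ in any extension with a
$C^2$ metric and $C^1$ scalars, whether or not the extension is symmetric or
solves the field equations.}
\medskip

The physical reason is the familiar growth $u^{-1/2}$ of a weak wave that is being
focused \cite{Griffiths,Yurtsever}. Close to its front the second wave is
arbitrarily weak, so nonlinear terms cannot stop this growth in time. The task is
to make this exact when the equations contain derivatives of any order.

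In both proofs we write
\be
h=E^T(1+H)E\ ,\qquad Y=(\sigma,\,H,\,\phi-\phi_0)\ .
\nonumber
\ee
We use the frame $e_\pm=e^{-\sigma}\p_\pm$, together with the vectors $e_a$ dual
to $(1+H)^{1/2}E\,dy$. The frame components of the Riemann tensor and of
$\nabla\phi$ are collectively called $\Psi$. The null rotations
$\Lambda_v=\exp(v_a{\cal N}_a)$ act by
\be\label{null}
e_-\to e_-\ ,\qquad e_a\to e_a+v_ae_-\ ,\qquad
e_+\to e_++v_ae_a+\tfrac12|v|^2e_-\ .
\ee
At $Y=0$ the frame is parallel along $\p_\pm$, and it changes along $e_a$ by the
generator $\Theta_{ab}{\cal N}_b$. On the components of a $y$-independent tensor,
the wave operator of this background is therefore
\be\label{box}
\Box=\Box_s+(\Theta^2)_{ab}\,{\cal N}_a{\cal N}_b\ ,\qquad
\Box_s=-2u^{-1/2}\p_+\p_-u^{1/2}\ .
\ee
We also use the Landau-Kolmogorov inequality \cite{KZ}, valid for sup norms on a
half-line,
\be\label{LK}
\|w^{(i)}\|\le C_K\,\|w\|^{1-i/K}\,\|w^{(K)}\|^{i/K}\ ,\qquad 0<i<K\ .
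\ee

\bigskip

Let us begin with (A). The only property of the field equations that we need
concerns their linearization about flat space with constant scalars. Let
$X=(\delta G_{\mu\nu},\delta\phi^I)$. After trace reversal, the linearized
equations with a source $\cal J$ read
\be
\hat KX=\big(\p_{(\mu}C_{\nu)},0\big)+{\cal J}\ ,\qquad \hat K=\Box+K_4\ .
\nonumber
\ee
Here $C_\nu$ is proportional to the de Donder vector, and $K_4$ is a
Lorentz-covariant matrix of differential operators with at least four
derivatives. Since $K_4$ annihilates pure gauge perturbations, $\hat K$ maps them
to pure gauge perturbations. By the Cayley-Hamilton theorem the same is true of
the adjugate matrix of $\hat K$. The determinant of $\hat K$ is Lorentz invariant,
so it is a polynomial $P(\Box)$. It is nonzero, because its lowest term is
$\Box^{10+N}$. Apply the adjugate, and then take the linearized curvature and the
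gradient of the scalars. The gauge term drops out, and we find
\be\label{P}
P(\Box)\,\Psi^{\rm lin}={\cal D}{\cal J}\ ,
\ee
for some covariant linear differential operator $\cal D$.

Now suppose that $M$ is future null geodesically complete. Behind the sandwich
wave $E$ is linear in $x^+$ and $\Theta$ is symmetric. A constant change of $y^a$
and of the frame then gives $E={\rm diag}(E_1,E_2)$ with $E_1=\rho$. On $\gamma$,
for $x^+\ge T$,
\be\label{edge}
\xi_a=E_ae_a\quad\mbox{(no sum)}\ ,\qquad \nabla_-\xi_a=0\ ,\qquad
\nabla\xi_1=-{\cal N}_1\ .
\ee
Let $\Sigma$ be the component of the fixed set of $y\to-y$ that contains
$\gamma$. It is a totally geodesic Lorentzian surface, and the $\xi_a$ are normal
to it.

By completeness $\gamma$ reaches $x^+=L$. From each of its points with
$T\le x^+\le L$ we emit the null ray with tangent $e_-$ and affine parameter
$\lambda\ge0$. These rays lie in $\Sigma$, and the first of them is the rear edge.
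The fields $\Psi$ vanish to infinite order at $\lambda=0$. Let $\lambda_0$ be the
supremum of the numbers such that they vanish to infinite order on all the rays
up to that parameter. We claim that $\lambda_0=\infty$.

Suppose that $\lambda_0$ is finite. The strip $\lambda\le\lambda_0$ is flat, and
$\xi_a$ and $\nabla\xi_a$ are parallel along its rays. Its edge
$\lambda=\lambda_0$ is thus a null geodesic on which (\ref{edge}) holds and $\Psi$
vanishes to infinite order. We use only these properties below, so we may take
this edge as $\gamma$. Let $p$ be its point $\rho=0$, and let $\ell$ be the ray
from $p$. Choose the null coordinate $x^-$ on $\Sigma$ to be affine on $\ell$.
Then $\sigma$ is smooth on the closed rectangle
\be
Q=\{0\le\rho\le L-T\ ,\ \ 0\le x^-\le\epsilon\}\ ,
\nonumber
\ee
for small $\epsilon$, and it vanishes on the two sides $\gamma$ and $\ell$.

Killing vectors are Jacobi fields along geodesics. Hence $\xi_a=E_aJ_a$, where
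$J_a$ is the Jacobi field along the rays with $J_a=e_a$ and $\nabla_-J_a=0$ on
$\gamma$. For $\rho>0$ the metric has the form (\ref{ansatz}), with
$H_{ab}=J_a\cdot J_b-\delta_{ab}$. In particular $Y$ is smooth on all of $Q$,
including $\rho=0$. Moreover,
\be\label{YPsi}
|Y(\rho,x^-)|\le C\sup_{[0,\rho]\times[0,x^-]}|\Psi|\ .
\ee
For $\sigma$ this follows by integrating the curvature of $\Sigma$, which is a
multiple of $e^{-2\sigma}\p_+\p_-\sigma$. For $H$ it follows from the Jacobi
equation, and for the scalars by integrating $\p_-\phi$.

The key step is that the symmetry forces $\Psi$ to vanish on $\ell$ as well. The
vector $\xi_1=\rho J_1$ vanishes on $\ell$. Therefore $\nabla\xi_1$ is parallel
along $\ell$ and equals $-{\cal N}_1$ in a parallel frame. Let $W$ be any
invariant tensor of rank $q$. Then $\nabla^jW$ is also invariant, so at each point
of $\ell$ it is unchanged by $\Lambda_v$ with $v=(v_1,0)$. For any vectors
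$V_1,...,V_q$,
\begin{align*}
&\nabla^jW(\Lambda_ve_+,...,\Lambda_ve_+;V_1,...,V_q)\\
&\qquad=\nabla^jW(e_+,...,e_+;\Lambda_{-v}V_1,...,\Lambda_{-v}V_q)\ .
\end{align*}
By (\ref{null}), the coefficient of $v_1^{2j}$ on the left is
$2^{-j}\nabla_-^jW(V_1,...,V_q)$. The right side has degree at most $2q$. Thus
$\nabla_-^jW=0$ for $j>q$: {\it every invariant tensor is a polynomial along
$\ell$}. We apply this to all covariant derivatives of the curvature and of
$\phi$. They vanish to infinite order at $p$, so they vanish along $\ell$. By
(\ref{YPsi}), $Y$ belongs to the space $\cal F$ of smooth functions on $Q$ that
vanish to infinite order on both $\gamma$ and $\ell$.

It remains to propagate this information away from $\ell$. For $w\in{\cal F}$, let
$|w|_\rho$ be the supremum of $|w|$ over $[0,\rho]\times[0,\epsilon]$, and put
$n(\rho)=|Y|_\rho$. For all $i,j,m\ge0$ and $0<\eta<1$,
\be\label{loss}
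\big|\rho^{-m}\p_+^i\p_-^jw\big|_\rho\le C\,|w|_\rho^{1-\eta}\ ,
\ee
where $C$ may depend on $w$ but not on $\rho$. For the derivatives, extend $w$ by
zero across $\gamma$ and $\ell$ and use (\ref{LK}) in each variable with $K$
large. For the power of $\rho$, note that $\rho^{-m/\eta}w$ is bounded.

We say that $w\in{\cal F}$ is {\it negligible}, and write $w\simeq0$, if
$|w|_\rho\le C_\eta\,n(\rho)^{2-\eta}$ for every $0<\eta<1$. By (\ref{loss}), this
property is preserved by differentiation, and by multiplication by smooth
functions and by real powers of $\rho$. A product of two of the quantities
$\rho^{-m}\p_+^i\p_-^jY$ is negligible.

The frame components of $\Psi$ and of the field equations are smooth functions of
$\rho$ and of finitely many of these quantities. They vanish at $Y=0$, where the
background is flat. Taylor's theorem gives $\Psi\simeq\Psi^{\rm lin}$, and shows
that $Y$ solves the linearized equations with a negligible source. So (\ref{P})
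implies $P(\Box)\Psi^{\rm lin}\simeq0$, {\it however many derivatives the
nonlinear terms contain}.

We remove the factors of $P$ one at a time. Suppose that $W$ has components in
$\cal F$ and that $(\Box-m^2)W\simeq0$, with $m^2$ complex. The operators
${\cal N}_a$ in (\ref{box}) are strictly triangular with respect to boost weight.
By induction on this weight, each component $w$ of $u^{1/2}W$ satisfies
$2\p_+\p_-w+m^2w\simeq0$, where $u=E_1E_2$. Integration from $\gamma$ and $\ell$
gives
\be
|w|_\rho\le C\int_0^\rho|w|_{\rho'}\,d\rho'+C_\eta\,n(\rho)^{2-\eta}\ .
\nonumber
\ee
Since $n$ is nondecreasing, Gronwall's inequality gives $w\simeq0$, and hence
$W\simeq0$. We conclude that $\Psi\simeq0$. Then (\ref{YPsi}) yields
\be
n(\rho)\le C\,n(\rho)^{3/2}\ ,\qquad 0\le\rho\le L-T\ .
\nonumber
\ee
So $n$ takes no value strictly between $0$ and $C^{-2}$. It is continuous and
$n(0)=0$, hence $Y=0$ on $Q$. This contradicts the definition of $\lambda_0$ and
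proves the first part of (A).

We have also shown that (\ref{edge}) persists along the rear edge. There the
derivative of $h_{ab}=\xi_a\cdot\xi_b$ along the edge vanishes, while its
derivative in the other null direction of $\Sigma$ does not, because
$\tr\Theta(T)<0$. The same holds on the rear edge of a second sandwich wave. At a
crossing point the two statements are incompatible, which completes the proof of
(A).

\bigskip

We now turn to (B). Let ${\cal M}_{\mu\nu}=0$ be the metric field equations. The
components ${\cal M}_{\pm a}$ vanish by symmetry. It is enough to solve
${\cal M}_{+-}={\cal M}_{ab}=0$ and the scalar equations. Indeed, the Bianchi
identity then gives $\p_\mp(u{\cal M}_{\pm\pm})=0$, and the constraints hold in
the incoming regions. The data are $Y=0$ for $x^-\le0$ and $Y=F(x^-)$ for
$x^+\le0$, where $F$ describes the second wave.

By boost invariance, a term with $2l$ derivatives in these equations contains
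exactly $l$ derivatives $\p_+$ and $l$ derivatives $\p_-$. The coefficient of
$(\p_+\p_-)^kY$ is fixed by linearizing the $2k$-derivative terms about flat
space. Up to constant factors, this gives $\Box^k\delta\phi^I$ and
\be\label{top}
\Box^{k-2}\Big[\alpha_1\Box\,\delta R_{\mu\nu}
+\big(\tfrac12\alpha_1+2\alpha_2\big)G_{\mu\nu}\Box\,\delta R
-(\alpha_1+2\alpha_2)\nabla_\mu\nabla_\nu\delta R\Big]\ .
\ee
The trace of (\ref{top}) is $2(\alpha_1+3\alpha_2)\Box^{k-1}\delta R$. On the
background (\ref{wave}), with $t=\frac12\tr H$, one finds
\begin{align}
\delta R_{ab}&=-\tfrac12\Box_sH_{ab}+\Theta_{ab}\,\p_-t\ ,\qquad
\delta R_{--}=-\p_-^2t\ ,\nonumber\\
\delta R_{+-}&=-\p_-\big(2\p_+\sigma+\p_+t+\tfrac12\tr\Theta H\big)\ ,
\label{ric}\\
\delta R_{++}&=-\p_+^2t+2\,\tr\Theta\ \p_+\sigma-\tr(\Theta\,\p_+H)\ ,\nonumber
\end{align}
where $\pm$ are coordinate indices. For $\Theta=0$, the trace and the $ab$
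components of (\ref{top}) determine $\Box^k(\sigma+t)$ and $\Box^kH_{ab}$. So the
coefficient of $(\p_+\p_-)^kY$ is invertible at $Y=0$, and by covariance it is
invertible everywhere.

The equations therefore express $(\p_+\p_-)^kY$ in terms of the other derivatives
$\p_+^i\p_-^jY$ with $i,j\le k$. Integration from $x^\pm=0$ turns them into a
Volterra equation, as in the ordinary Goursat problem. Gronwall's inequality gives
uniqueness. Applied to difference quotients, it shows that any solution for which
these derivatives are continuous is smooth.

We need estimates that are uniform up to the focus. The matrix $E$ enters the
frame components only through $\Theta$, because $\p_+$ acts on $1+H$ as
$\p_++\{\Theta,\cdot\}$. Put $D=\rho\,\p_+$ and multiply the equations by
$\rho^k$. They become
\be\label{normal}
{\sf L}Y={\sf Q}(Y)\ ,\qquad
{\sf L}={\sf A}(\rho,D)\,\p_-^k+\rho\sum_{l<k}{\sf B}_l(\rho,D)\,\p_-^l\ .
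\ee
The operator $\sf A$ comes from the $2k$-derivative terms and is monic of degree
$k$ in $D$, while ${\sf B}_l$ has degree at most $l$. Their coefficients are smooth
up to $\rho=0$. The term $\sf Q$ is a smooth function of $\rho$ and of
$D^i\p_-^jY$, $i,j\le k$, and it vanishes to second order at $Y=0$.

By (\ref{focus}), ${\sf A}(0,D)$ is the operator of the flat background
$\Theta=-\Pi/\rho$, so it can be read off from (\ref{top}). For $r=1$ choose
$\Pi={\rm diag}(1,0)$. Define
\be
w=\big(H_{12}\ ,\ H_{22}-\Pi_{22}H_{11}\ ,\ \phi^I-\phi_0^I\big)\ ,
\nonumber
\ee
so that the first two entries represent $H$ modulo multiples of $\Pi$. From
(\ref{box}),
\be\label{boxab}
(\Box W)_{ab}=\Box_sW_{ab}+2(\Theta^2)_{ab}W_{--}\ ,\qquad
(\Box W)_{--}=\Box_sW_{--}\ .
\ee
For a scalar, $\nabla_a\nabla_b=-\Theta_{ab}\p_-$. All the terms that couple $H$ to
other components are thus proportional to $\Pi$, and $w$ decouples, with
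$\Box_s^kw=0$. The corresponding rows of ${\sf A}(0,D)$ are
\be\label{rows}
\prod_{i=0}^{k-1}\big(D-\tfrac r2+i\big)\,w\ .
\ee

For the remaining two components take $H=q\,\Pi$, with $\sigma$ and $q$
proportional to $U^se^{x^-}$, where $U=-\rho$. Put $z=s+r/2$ and
$(z)_m=z(z-1)\cdots(z-m+1)$. Equations (\ref{ric}) and (\ref{boxab}) give, by
induction on $m$,
\begin{align*}
\Box^m\delta R&=(-2)^m\,(z-1)_m\,\big[4s\sigma+r(2s+r+1)q\big]\,U^{-m-1}\ ,\\
(\Box^m\delta R)_{--}&=-\tfrac r2\,(-2)^m\,(z)_m\,q\,U^{-m}\ ,\\
(\Box^m\delta R)_{ab}&=(-2)^m\,(z)_m\,(s+r-m)\,q\,U^{-m-1}\,\Pi_{ab}\ ,
\end{align*}
where the last two lines refer to the Ricci tensor. The other terms in the $ab$
components of (\ref{top}) are multiples of the square bracket. Hence the
determinant of this $2\times2$ system is a nonzero multiple of
\be
s\,(s+r-k+1)\,(z)_{k-1}\,(z-1)_{k-1}\ .
\nonumber
\ee
For $k\ge2$ and $r\le2$, all its roots, like the exponents of (\ref{rows}),
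satisfy $s\ge-r/2$. Up to logarithms, no mode grows faster than $u^{-1/2}$.

Fix a small $\eta>0$, put $\mu=r/2+\eta$, and define
\be
\|W\|=\sup\ \rho^\mu\sum_{i,j\le k}|D^i\p_-^jW|\ ,
\nonumber
\ee
with the supremum over $\rho_*\le\rho\le L$ and $0\le x^-\le\epsilon\le1$. If $W$
vanishes for $x^+\le0$ and for $x^-\le0$, then
\be\label{inverse}
\|W\|\le C\,\sup\rho^\mu|{\sf L}W|\ ,
\ee
with $C$ independent of $\rho_*$ and $\epsilon$. To see this, let $\p_-^{-1}$
denote integration from $x^-=0$, which has norm $\epsilon$ on $C[0,\epsilon]$. In
the time $\tau=-\ln\rho$ we have $D=\p_\tau$. The equation ${\sf L}W={\cal J}$ is
then an ordinary differential equation for $\p_-^kW$ with values in
$C[0,\epsilon]$. Its coefficients differ from those of ${\sf A}(0,D)$ by
$O(e^{-\tau})$. Variation of constants and Gronwall's inequality give a solution
for each continuous source, with the bound (\ref{inverse}).

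The strength of the second wave near its front is measured by
\be
f=\sup_{0\le x^-\le\epsilon}|F|\ .
\nonumber
\ee
This is positive and tends to zero with $\epsilon$. We write $O(f^{a-})$ for a
quantity that is $O(f^{a-\delta})$ for every $\delta>0$ as $\epsilon\to0$. Below,
$\eta$ is chosen small in terms of $\delta$. By (\ref{LK}), all derivatives of $F$
are $O(f^{1-})$. Let $F_0$ be $F$ with the trace of $H$ removed. The second wave
obeys
$\p_-^2\ln u=-\frac14\tr(h^{-1}\p_-h)^2-2\p_-\phi\cdot\p_-\phi$, so $F-F_0$ and its
derivatives are $O(f^{2-})$.

Using (\ref{ric}) and $\delta(\Box\phi)=\Box_s\delta\phi-\phi_0'\,\p_-t$, one
checks that the linearized Einstein-scalar equations with data $F_0$ are solved by
\be\label{Y0}
Y^{(0)}:\qquad (H,\delta\phi)=(\det E)^{-1/2}F_0\ ,\qquad
\p_+\sigma=-\tfrac14\tr\Theta H-\phi_0'\cdot\delta\phi\ .
\ee
The $2k$-derivative terms in (\ref{Lk}) are quadratic in ${\cal E}_{\mu\nu}$ and
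$\Box\phi$, which vanish on (\ref{wave}) and, to first order, on (\ref{Y0}).
Therefore ${\sf A}Y^{(0)}=0$.

Let $Y^{(1)}$ be the solution of ${\sf L}Y^{(1)}=0$ with the same data. Integrating
$k$ times in $x^-$,
\be\label{Y1}
{\sf A}Y^{(1)}=-\rho\sum_{l<k}{\sf B}_l\,\p_-^{\,l-k}Y^{(1)}\ .
\ee
The argument that gave (\ref{inverse}) shows that $\rho^\mu|D^iY^{(1)}|\le Cf$ for
$i\le k$ and all $0<\rho\le L$. The $x^-$ derivatives of $Y^{(1)}$ solve the same
equation, so they obey this bound with $O(f^{1-})$ on the right. By (\ref{rows}),
$\prod_{i=0}^{k-1}(D+i)$ applied to $\rho^{r/2}w^{(1)}$ is $O(f\rho^{1-\eta})$, and
similarly for its $x^-$ derivatives. Hence there is a smooth function $g(x^-)$,
vanishing for $x^-\le0$, such that
\be\label{g}
D^i\p_-^j\big(\rho^{r/2}w^{(1)}-g\big)=\rho^{1-\eta}\,O(f^{1-})\ ,\qquad
i\le1\ ,\ \ j\le2\ .
\ee
The right side of (\ref{Y1}) contains at least one integration, so it is
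$O(\epsilon f\rho^{1-\mu})$. The same reasoning applied to $Y^{(1)}-Y^{(0)}$, which
has zero data, gives
\be\label{B}
g=c\,w(F_0)+O(\epsilon f)\ ,\qquad
c=\lim_{\rho\to0}\big(\rho^r/\det E\big)^{1/2}>0\ .
\ee
The map $F_0\mapsto w(F_0)$ is invertible, because $H$ is traceless in $F_0$. Thus
$\sup|g|\ge c'f$ for small $\epsilon$, with $c'>0$ independent of $\epsilon$.

We now include the nonlinear terms. We stop at the value $\rho_*$ at which the
focused amplitude is $f^{1/4}$,
\be
\rho_*^{\,r/2}=f^{3/4}\ .
\nonumber
\ee
Write $Y=Y^{(1)}+(F-F_0)+W$, so that
${\sf L}W={\sf Q}(Y)-{\sf L}(F-F_0)$. The right side vanishes in the incoming
regions. As long as $\rho_*^{-\mu}\|Y\|$ is small,
\be
\sup\rho^\mu|{\sf Q}(Y)|\le C\rho_*^{-\mu}\|Y\|^2\ ,
\nonumber
\ee
and $\sf Q$ has Lipschitz constant $C\rho_*^{-\mu}\|Y\|$ in the same norms. Here
$\|Y^{(1)}\|=O(f^{1-})$ and $\rho_*^{-\mu}\|Y^{(1)}\|=O(f^{1/4-})$. By
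(\ref{inverse}), the equation for $W$ is a contraction on the ball $\|W\|\le f$ for
small $\epsilon$. Its solution obeys $\|W\|=O(f^{5/4-})$. We obtain in this way a
solution on $x^+\le L-\rho_*$, $x^-\le\epsilon$. By uniqueness the solutions for
different $\epsilon$ agree, and together they cover a neighborhood of the front up
to the focus.

Put $\hat g=f^{-3/4}g$. At $\rho=\rho_*$, for $i\le1$ and $j\le2$, we have shown
that
\be\label{final}
D^i\p_-^jY=O(f^{1/4-})\ ,\qquad
D^i\p_-^jw=(r/2)^i\,\p_-^j\hat g+O(f^{1/2-})\ .
\ee
Along a sequence $\epsilon\to0$, one fixed component of $\hat g$ has supremum at
least a constant times $f^{1/4}$. Since $\hat g$ vanishes for $x^-\le0$ and
$\epsilon\le1$, the same holds for its first two derivatives. For this component
also $\sup|\hat g\hat g'|\gtrsim f^{1/2}$. There are three cases.

If the component belongs to a scalar $\phi^I$, then (\ref{final}) gives, with no
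sum on $I$,
\be
\rho_*\,(\nabla\phi^I)^2=-r\,\hat g\hat g'+O(f^{3/4-})\ .
\nonumber
\ee
As $\rho_*\le f^{3/4}$, this invariant reaches values at least of order
$f^{-1/4}$.

If the component is gravitational and $r=1$, then $\rho_*=f^{3/2}$. The null second
fundamental forms of the orbits are
$\chi_+=\rho_*^{-1}(-\Pi+O(f^{1/4-}))$ and $\chi_-=\frac12\p_-H+O(f^{1/2-})$. The
Gauss and Ricci equations give, up to sign conventions,
\begin{align*}
R_{1212}&=\chi_{+11}\chi_{-22}+\chi_{+22}\chi_{-11}-2\chi_{+12}\chi_{-12}
=-\frac{\p_-H_{22}+O(f^{1/2-})}{2\rho_*}\ ,\\
R_{+-12}&=[\chi_+,\chi_-]_{12}=-\frac{\p_-H_{12}+O(f^{1/2-})}{2\rho_*}\ .
\end{align*}
One of these reaches values at least of order $f^{-5/4}$. By the reflection
symmetry, the Riemann and Weyl operators on bivectors preserve the span of
$e_+\wedge e_-$ and $e_1\wedge e_2$. The imaginary part of the Weyl eigenvalue on
this span is a fixed nonzero multiple of $R_{+-12}$, up to sign. So if $R_{+-12}$
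is unbounded, so is a Weyl eigenvalue. Otherwise $R_{1212}$ is unbounded. The trace
of the square of the Riemann operator on this span is
$R_{+-+-}^2+R_{1212}^2-2R_{+-12}^2$, so a Riemann eigenvalue is unbounded. In
either case a coefficient of the characteristic polynomial is unbounded, and this
is a scalar polynomial in the curvature.

If the component is gravitational and $r=2$, then $\rho_*=f^{3/4}$ and
\be
R_{-a-b}=-\tfrac12\p_-^2H_{ab}+O(f^{1/2-})\ .
\nonumber
\ee
So $|R_{-m-m}|\gtrsim f^{1/4}$ at some $x^-$, for some transverse unit vector $m$.
This is small, but it is amplified away from $y=0$. Start on $\gamma$ at
$\rho=\rho_*$, and move within the front by a transverse displacement $d$. Parallel
transport then rotates the frame by $\Lambda_v$, with $v=-\Theta d$. Take
$|v|\le f^{-1/4}$. Measured in the transported frame, this path has length
$O(\rho_*(1+|v|^2))=O(f^{1/4})$. Continue along the $x^-$ ray, for a length
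$O(\epsilon)$. The final frame is $\Lambda_v$ applied to a $y$-independent frame,
which differs from $(e_\pm,e_a)$ by a transverse rotation and a boost
$e^{\pm\sigma}\to1$. In that frame take $v$ in a fixed direction orthogonal to $m$.
Then $R(\Lambda_ve_+,m,\Lambda_ve_+,m)$ is a polynomial of degree four in $|v|$,
with leading coefficient $\frac14R_{-m-m}$. Its maximum on $|v|\le f^{-1/4}$ is
therefore at least of order $f^{-1}f^{1/4}=f^{-3/4}$.

In all three cases the large values are reached from points of $\gamma$ with
$\rho\to0$, along curves whose length in a parallel frame tends to zero. Suppose
that $\gamma$ reached a point $x^+=L$ in a $C^2$ extension. The parallel frame on
$\gamma$ would converge there. These curves and their frames would then stay in a
compact subset of the frame bundle, on which the curvature and $\nabla\phi$ are
bounded. This is a contradiction, and (B) is proved.

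The proof allows one more freedom. Add to (\ref{Lk}) arbitrary terms with exactly
$2k$ derivatives and constant coefficients, at least cubic in the curvature and
$\nabla\phi$. They change neither the principal part nor ${\sf A}(0,D)$. Their only
relevant effect is to replace $Y^{(0)}$ by the solution of ${\sf A}Y^{(0)}=0$ with
data $F_0$. The number $c$ in (\ref{B}) then becomes an $(N+2)\times(N+2)$ matrix,
and the argument works whenever its determinant is nonzero. The new couplings enter
$\sf A$ linearly, so this determinant is an entire function of them, and it is
nonzero at the origin. For a given first wave, (B) thus holds for every second wave
and all couplings outside a proper analytic subset.

\bigskip

These results do not conflict with the horizon-forming solutions of
\cite{CX,Russo}, whose regularity concerns the interior of the interaction region.
The obstruction found here lies at its corner, where a wavefront focuses, as in the
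examples of \cite{MT,CH}.

Nor do they conflict with the two-dimensional model of \cite{Russo}. In terms of
$e^{-2\Phi}=\sqrt{\det h}$, its correction is
\be
2\alpha\int d^2x\sqrt{-g}\,
\big(\Phi R^{(2)}-(\p\Phi)^2-2\Phi\,\p\phi^J\!\cdot\p\phi^J\big)\ ,
\nonumber
\ee
where $\phi^J$ includes the polarization mode. A rescaling of $y^a$ multiplies
$e^{-2\Phi}$ by a constant. It must multiply the reduction of any local covariant
action by the same constant, and the terms above do not have this property. In
addition, the boundary of that model is itself singular. The harmonic function
there is $\tilde u=e^{-2\Phi}+2\alpha\Phi$, and $\sigma-\Phi/2$ is smooth at the
minimum $\tilde u_{\rm min}>0$. Near the minimum,
$\Phi_{\rm max}-\Phi\sim(\tilde u-\tilde u_{\rm min})^{1/2}$. When $\tilde u$ is the
time coordinate, as for colliding waves, the two-dimensional curvature diverges as
$(\tilde u-\tilde u_{\rm min})^{-3/2}$.

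The hypotheses show what a resolution of the singularity would require. We have
assumed a classical metric, exact plane symmetry, sharp wavefronts, and a
Lagrangian that is smooth at flat space and has finitely many derivatives. Outside
the class covered by (B), we have not excluded that there is no solution with a
sharp front, or that the waves fail to cross. We also make no claim about the rest
of the focusing hypersurface, which the corrections may well change. It would be
interesting to know whether the singularity persists for waves of large but finite
transverse size, and in nonlocal theories, where the polynomial $P$ in (\ref{P}) is
replaced by an entire function.

\end{document}
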